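\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{microtype,enumitem,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em,itemsep=2pt,topsep=4pt}
\newcommand{\VV}{\mathcal V}
\newcommand{\Vt}{\mathsf V}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathcal D}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bool}{\mathsf{bool}}
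\newcommand{\nat}{\mathsf{nat}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\bind}{\mathsf{bind}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\cond}{\mathsf{cond}}
\newcommand{\coin}{\mathsf{coin}}
\newcommand{\maj}{\mathsf{maj}}
\newcommand{\tabu}{\mathsf{tab}}
\newcommand{\PPCF}{\mathrm{PPCF}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cl}{\operatorname{cl}}
\newcommand{\up}{\mathord\uparrow}
\newcommand{\dn}{\mathord\downarrow}
\newcommand{\Up}{\mathord\Uparrow}
\newcommand{\rel}{\lhd}

\title{Function spaces, probabilistic powerdomains, and full abstraction in Domain Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the primitives needed to make the Jones--Plotkin model of probabilistic PCF fully abstract. First, we show that no extension by first-order constants is fully abstract. This covers parallel conditionals, statistical termination testers, all continuous functionals of ordinary PCF types, and all continuous maps between iterated powerdomains of such types. One explicit pair of programs is a counterexample for all these extensions at once. The reason is that order interpolation in a function space into a probabilistic powerdomain cannot be checked pointwise. Second, using graph covers of large girth, we prove that the powerdomain of every finite poset is a linear retract of the powerdomain of a finite power of the Boolean domain. Finally, we use this retraction theorem to show that a majority operator and one computable second-order constant do give full abstraction. In the resulting language the definable elements form a basis at every type.
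\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A denotational model is \emph{fully abstract} if its order agrees with the order in which programs can be compared by experiments. The basic result is due to Plotkin \cite{Plotkin1977}: the Scott model is not fully abstract for PCF, but it becomes so when a first-order parallel conditional is added. The proof shows that every function space in the model has a basis of definable elements; see also Milner \cite{Milner1977}. Arguments of this kind are a main reason for seeking classes of domains whose function spaces admit finite approximation.

Much has recently been learned about such classes. Luan and Li \cite{LuanLi2026} characterize the spaces $X$ such that $[X\to L]$ is an RB-domain for all RB-domains $L$. They also show that Lawson-compact domains are retracts of Lawson-compact algebraic domains, and use this to obtain further results on function spaces. For the probabilistic powerdomain, Chen, Kou and Lyu \cite{ChenKouLyu2026} solved the Jung--Tix problem \cite{JungTix1998} by exhibiting a Cartesian closed category of FS-domains that it preserves. Xi, Shen and Zhao \cite{XiShenZhao2026} proved that it preserves all pointed FS-domains. Every type of a higher-order probabilistic language therefore denotes a Lawson-compact domain. We take up the next question, namely whether programs can define a basis of these domains.

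\medskip

\noindent\textbf{1.1 The full abstraction problem for the probabilistic powerdomain.}
Jones and Plotkin \cite{JonesPlotkin1989,Jones1990} interpret probabilistic choice by continuous valuations. Their model is computationally adequate. It is not fully abstract, since it contains both parallel-or and the \emph{statistical termination testers}, which halt when a given program halts with probability above a fixed threshold. This leaves the following problem.

\begin{quote}\itshape
Does the model become fully abstract when parallel operations and statistical termination testers are added to probabilistic PCF? If not, what has to be added?
\end{quote}

The closest results are two theorems of Goubault-Larrecq. Testers give full abstraction when probabilistic choice is combined with angelic nondeterminism \cite{Goubault2015}. Testers and a parallel conditional give full abstraction for a call-by-push-value language that combines it with demonic nondeterminism \cite{Goubault2019}. In both models nondeterminism supplies lattice operations that the probabilistic powerdomain lacks. Neither theorem covers probabilistic choice alone, and to our knowledge that case has remained open. Fully abstract models of other kinds are known, based on games \cite{DanosHarmer2002} and on probabilistic coherence spaces \cite{EhrhardPaganiTasson2018}.

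Write $\PPCF$ for probabilistic PCF and $\Vt\tau$ for the type of random values of type $\tau$. A \emph{data type} is built from ordinary PCF types, of any order, by products and $\Vt$. A constant is \emph{first-order} if its arguments and result have data types. It is \emph{second-order} if its arguments are at most first-order and its result has a data type. Our main result is:

\begin{mainthm}
For the Jones--Plotkin model the following hold.
\begin{enumerate}
\item There are closed $\PPCF$ terms $M,N$ with $\sem M\nleq\sem N$ such that $M$ is observationally below $N$ in every extension of $\PPCF$ by first-order constants. Hence the model is fully abstract for no such extension.
\item The model is fully abstract for the extension of $\PPCF$ by two computable constants, the first-order constant $\maj$ and the second-order constant $\tabu$.
\end{enumerate}
\end{mainthm}

In (i) there may be any number of constants, and they may denote arbitrary Scott-continuous maps. So the first question above has a negative answer, and Plotkin's theorem has no first-order analogue for probabilistic choice.

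\medskip

\noindent\textbf{1.2 Interpolation in function spaces.}
Given $a_1,a_2\le b_1,b_2$ in a poset, an \emph{interpolant} is an element $x$ with $a_1,a_2\le x\le b_1,b_2$. Interpolants always exist in bounded complete domains. Their failure is the characteristic feature of the six-element test poset in \cite{LuanLi2026}, and it also occurs in probabilistic powerdomains. We show that four maps into a powerdomain may have an interpolant at each argument without having a monotone one, and that programs with first-order constants cannot exploit the difference. The model, however, contains a linear functional that does.

The proof uses a logical relation. Proving undefinability in this way is standard \cite{Sieber1992}. We use relations of varying arity, as in \cite{JungTiuryn1993}, and lift them through the monad by the method of \cite{LindleyStark2005,Katsumata2005}. Lawson-compactness makes the relation compatible with recursion.

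\medskip

\noindent\textbf{1.3 A retraction theorem and a fully abstract extension.}
The approximations in \cite{ChenKouLyu2026} pass through powerdomains of arbitrary finite posets, and these posets are not types of the language. Let $\TT$ be the flat domain of truth values. Most finite posets are not retracts of any $\TT^k$, since such retracts are bounded complete. We prove that the obstruction disappears if the section may be random: the powerdomain of every finite poset is a linear retract of the powerdomain of some $\TT^k$. As in the retraction theorem of \cite{LuanLi2026}, the poset we construct consists of the elements of a diagram of finite sets. Our diagram is chosen to be far from commutative. We combine this theorem with randomized rounding to a grid, an idea taken from \cite{ChenKouLyu2026}, to obtain part (ii).

Section~2 fixes the language and its model. Part (i) is proved in Section~3, the retraction theorem in Section~4, and part (ii) in Section~5.

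\section{Preliminaries}

Our references for domain theory are \cite{AbramskyJung1994,CLD}. A \emph{domain} is a continuous dcpo, and $[D\to E]$ is the dcpo of Scott-continuous maps. We write $\Cl A$ for the Scott closure of $A$ and $\Up a=\{x:a\ll x\}$. The notation $A\le x$ means that $a\le x$ for all $a\in A$, and similarly for $x\le B$. For a set $F$ of maps, $F(A)=\{f(a):f\in F,\ a\in A\}$.

A Scott-continuous $f:D\to D$ is \emph{finitely separated} by a finite set $S$ if each $x$ admits $m\in S$ with $f(x)\le m\le x$. In that case $f(x)\ll x$ for all $x$. An \emph{FS-domain} is a dcpo whose identity is a directed supremum of such maps.

Let $\VV D$ be the dcpo of continuous subprobability valuations on $D$, ordered pointwise on Scott-open sets. Put $\eta(x)=\delta_x$. For $k\in[D\to\VV E]$ put $k^\dagger(\nu)(U)=\int k(x)(U)\,d\nu(x)$, and for $f\in[D\to E]$ put $\VV f=(\eta\circ f)^\dagger$. The value $k^\dagger(\nu)$ is Scott-continuous in $k$ and $\nu$, and
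\[
\eta^\dagger=\id,\qquad k^\dagger\circ\eta=k,\qquad (j^\dagger\circ k)^\dagger=j^\dagger\circ k^\dagger .
\]
We use the following known facts.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item Bounded complete domains are Lawson-compact, and are closed under finite products and function spaces. In any domain, $\up x$ and $\dn x$ are Lawson-closed \cite{CLD}.
\item If $D$ is a domain, then $\VV D$ is a domain with the simple valuations as a basis \cite{Jones1990}. If $D$ is also pointed and Lawson-compact, then $\VV D$ is Lawson-compact \cite{JungTix1998}.
\item For a finite poset $P$, the elements of $\VV P$ are the subprobability vectors on $P$. One has $\mu\le\nu$ if and only if $\nu-\mu$ is a nonnegative combination of the vectors $\delta_p$ and $\delta_q-\delta_p$ with $p<q$ \cite{Jones1990}.
\item For a finite poset $P$, the domain $\VV P$ is an FS-domain \cite[Section~3]{ChenKouLyu2026}. If $D,E$ are pointed FS-domains, so is $[D\to E]$ \cite[Theorem~4.2.11]{AbramskyJung1994}.
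\end{enumerate}

The types of $\PPCF$ are
\[
\tau::=\bool\mid\nat\mid\tau\times\tau\mid\tau\to\tau\mid\Vt\tau .
\]
They denote pointed dcpos: $\sem\bool=\TT=\{\bot,\true,\false\}$, $\sem\nat=\mathbb N_\bot$, and the three constructors denote products, function spaces and $\VV$. The terms are those of the simply typed $\lambda$-calculus with the following constants: truth values, numerals, successor, predecessor, zero test, pairing, projections, and
\begin{gather*}
\cond:\bool\to\tau\to\tau\to\tau,\qquad \fix:(\tau\to\tau)\to\tau,\qquad \coin:\Vt\bool,\\
\ret:\tau\to\Vt\tau,\qquad \bind:\Vt\sigma\to(\sigma\to\Vt\tau)\to\Vt\tau .
\end{gather*}
Here $\cond$ is the sequential conditional and $\fix$ the least fixed point operator. Further, $\sem\coin=\frac12\delta_\true+\frac12\delta_\false$, $\sem\ret=\eta$ and $\sem\bind(\nu)(k)=k^\dagger(\nu)$. The language is call-by-name, so $\ret$ and pairing do not evaluate their arguments.

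An \emph{extension} of $\PPCF$ adds a set of typed constants, each denoting an element of the dcpo of its type. An element is \emph{definable} if it is the denotation of a closed term.

\begin{definition}\label{def:obs}
For closed terms $M,N:\tau$ of an extension, write $M\lesssim N$ if
\[
\sem{KM}(\{\true\})\le\sem{KN}(\{\true\})
\]
for all closed $K:\tau\to\Vt\bool$ of that extension. The model is \emph{fully abstract} for the extension if $M\lesssim N$ is equivalent to $\sem M\le\sem N$ at all types.
\end{definition}

The number $\sem{KM}(\{\true\})$ is the probability that $KM$ returns $\true$. So $\lesssim$ is the contextual preorder of any computationally adequate operational semantics, such as those in \cite{Jones1990,Goubault2015}. Clearly $\sem M\le\sem N$ implies $M\lesssim N$.

The \emph{data types} form the least class that contains all $\Vt$-free types and is closed under $\times$ and $\Vt$. By (F1) and (F2) they denote Lawson-compact domains. A \emph{first-order type} has the form $\rho_1\to\cdots\to\rho_k\to\rho$, where $k\ge0$ and all $\rho_i$ and $\rho$ are data types. A \emph{first-order extension} adds only constants of first-order types.

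\section{No first-order extension is fully abstract}

Throughout this section we fix a first-order extension of $\PPCF$.

\subsection{Interpolation as a logical relation}

\begin{definition}\label{def:rel}
We define a relation $\rel_\tau$ between nonempty subsets of $\sem\tau$. If $\tau$ is a data type, then
\[
A\rel_\tau B\iff A\le x\le B\ \text{ for some }x\in\sem\tau .
\]
For the other types we use the following clauses.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A\rel_{\sigma\times\tau}B$ if and only if $\pi_1A\rel_\sigma\pi_1B$ and $\pi_2A\rel_\tau\pi_2B$.
\item $F\rel_{\sigma\to\tau}G$ if and only if $A\rel_\sigma B$ implies $F(A)\rel_\tau G(B)$.
\item $A\rel_{\Vt\sigma}B$ if and only if $K^\dagger(A)\rel_{\Vt\rho}L^\dagger(B)$ for every data type $\rho$ and every $\rho$-test $(K,L)$ on $\sigma$.
\end{enumerate}
Here a \emph{$\rho$-test on $\sigma$} is a pair of nonempty sets $K,L\subseteq[\sem\sigma\to\VV\sem\rho]$ such that $A\rel_\sigma B$ implies $K(A)\rel_{\Vt\rho}L(B)$, and $K^\dagger=\{k^\dagger:k\in K\}$.
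\end{definition}

Since $\Vt\rho$ is a data type, this is a definition by induction on types. All sets related by $\rel$ are understood to be nonempty.

\begin{lemma}\label{lem:closure}
At every type the following hold.
\begin{enumerate}
\item If $A\rel B$, $A'\subseteq\Cl A$ and $B'\subseteq B$, then $A'\rel B'$.
\item If $A_0\rel B$ for every finite $A_0\subseteq A$, then $A\rel B$.
\item $\{\bot\}\rel B$ for every $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a data type, (i) holds because $\dn x$ is Scott-closed, and (iii) is trivial. For (ii), the Lawson-closed sets $\up a\cap\bigcap_{b\in B}\dn b$, for $a\in A$, have the finite intersection property. By Lawson-compactness they have a common point.

Each of the clauses (a)--(c) is a conjunction of conditions of the form $\Phi(A)\rel\Psi(B)$, taken at a smaller type or at a data type. Here $\Phi,\Psi$ are sets of Scott-continuous maps that preserve $\bot$. They consist of projections in (a), evaluation maps in (b), and maps $k^\dagger$ in (c). Now $\Phi(\Cl A)\subseteq\Cl\Phi(A)$, each finite subset of $\Phi(A)$ lies in $\Phi(A_0)$ for a finite $A_0\subseteq A$, and $\Phi(\{\bot\})=\{\bot\}$. The three assertions follow by induction.
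\end{proof}

The next lemma is the key step. In its proof, interpolants chosen separately at each point are averaged, and this does not require them to depend monotonically on the point.

\begin{lemma}\label{lem:clauses}
The equivalences \textup{(a)--(c)} also hold at data types.
\end{lemma}
\begin{proof}
Clause (a) is clear.

For (b), a data type $\sigma\to\tau$ is $\Vt$-free. If $F\le f\le G$ and $A\le x\le B$, then $F(A)\le f(x)\le G(B)$. Conversely, taking $A=B=\{x\}$ in (b) shows that every member of $G$ is an upper bound of $F$. By (F1), $F$ has a supremum, and it is an interpolant.

For (c), let $\sigma$ be a data type. The pair $(\{\eta\},\{\eta\})$ is a $\sigma$-test, so the condition in (c) implies $A\rel_{\Vt\sigma}B$. Conversely, let $A\le\nu\le B$ and let $(K,L)$ be a $\rho$-test. For each $x\in\sem\sigma$ we have $\{x\}\rel\{x\}$, so there is $\xi_x\in\VV\sem\rho$ with
\[
k(x)\le\xi_x\le l(x)\qquad(k\in K,\ l\in L).
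\]
Let $S$ be the directed set of simple valuations way below $\nu$. For $\nu'=\sum_jr_j\delta_{x_j}\in S$, $k\in K$, $l\in L$ and $\beta\in B$,
\[
k^\dagger(\nu')\le\sum_jr_j\xi_{x_j}\le l^\dagger(\nu')\le l^\dagger(\beta).
\]
Thus $K^\dagger(\{\nu'\})\rel L^\dagger(B)$. Each finite subset of $K^\dagger(S)$ lies in $\dn K^\dagger(\{\nu'\})$ for a single $\nu'\in S$. Lemma~\ref{lem:closure}(i) and (ii) give $K^\dagger(S)\rel L^\dagger(B)$. Since $\sup S=\nu$, we have $K^\dagger(A)\subseteq\Cl K^\dagger(S)$, and Lemma~\ref{lem:closure}(i) completes the proof.
\end{proof}

\begin{proposition}\label{prop:fundamental}
Every definable element $d$ satisfies $\{d\}\rel\{d\}$.
\end{proposition}
\begin{proof}
We first treat the constants, using (a)--(c) at all types.

A constant of first-order type is monotone in each argument, so it sends interpolants to interpolants. This covers the added constants, the truth values, the arithmetic constants and $\coin$. Pairing and projections are covered by (a).

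For $\cond$, let $A\rel_\bool B$, $X\rel X'$ and $Y\rel Y'$. If $A=\{\bot\}$, use Lemma~\ref{lem:closure}(iii). If $\true\in A$, then $A\subseteq\{\bot,\true\}$ and $B=\{\true\}$. The two sets of results are then a subset of $\Cl X$ and the set $X'$, so Lemma~\ref{lem:closure}(i) applies. The case $\false\in A$ is symmetric.

For $\fix$, let $F\rel G$. Put $A_n=\{f^n(\bot):f\in F\}$ and $B=\{\fix(g):g\in G\}$. Then $A_0\rel B$, $A_{n+1}\subseteq F(A_n)$ and $B\subseteq G(B)$. By induction $A_n\rel B$ for all $n$. Every finite subset of $\bigcup_nA_n$ lies in some $\dn A_n$, so $\bigcup_nA_n\rel B$. Finally $\fix(f)\in\Cl\bigcup_nA_n$ for all $f\in F$.

For $\ret$, let $A\rel B$. Every test $(K,L)$ satisfies $K^\dagger(\eta A)=K(A)\rel L(B)=L^\dagger(\eta B)$, so $\eta A\rel\eta B$.

For $\bind$, let $A\rel_{\Vt\sigma}B$ and $F\rel_{\sigma\to\Vt\tau}G$, and let $(K,L)$ be a test on $\tau$. By (b) and (c), the sets of composites $K^\dagger\circ F$ and $L^\dagger\circ G$ form a test on $\sigma$. Since $(k^\dagger\circ f)^\dagger=k^\dagger\circ f^\dagger$, we get $K^\dagger(F^\dagger(A))\rel L^\dagger(G^\dagger(B))$. Hence $F^\dagger(A)\rel G^\dagger(B)$.

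Now let $M$ be a term, and let $E,E'$ be nonempty sets of environments such that $\{e(x):e\in E\}\rel\{e'(x):e'\in E'\}$ for each variable $x$ of its context. We show by induction on $M$ that $\sem M(E)\rel\sem M(E')$. Variables and constants are settled. For an application, $\sem{M_1M_2}(E)\subseteq(\sem{M_1}(E))(\sem{M_2}(E))$, and likewise for $E'$, so (b) and Lemma~\ref{lem:closure}(i) apply. For an abstraction and $A\rel B$, apply the induction hypothesis to $E\times A$ and $E'\times B$. The proposition is the case of a closed term.
\end{proof}

\subsection{A functional that destroys pointwise interpolation}

Let $\rho=\bool^4$. Write points of $\{\bot,\true\}^4\subseteq\TT^4$ as binary strings, with $0$ for $\bot$ and $1$ for $\true$. Let $\Lambda$ be the lattice of the seven points in Figure~\ref{fig:lattice}. In $\TT^4$ consider the Scott-open sets
\[
Q_i=\up q_i,\quad P_i=\up p_i\quad(i=1,2),\qquad Q=Q_1\cap Q_2=\up m,\qquad P=P_1\cap P_2=\up t .
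\]
Note that $P_1\cup P_2\subseteq Q$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,every node/.style={font=\small}]
\draw (0,0)--(-1,1)--(0,2)--(1,1)--cycle;
\draw (0,2)--(-1,3)--(0,4)--(1,3)--cycle;
\fill (0,0) circle(2pt) node[below]{$o=0000$};
\fill (-1,1) circle(2pt) node[left]{$q_1=1000$};
\fill (1,1) circle(2pt) node[right]{$q_2=0100$};
\fill (0,2) circle(2pt) node[right=4pt]{$m=1100$};
\fill (-1,3) circle(2pt) node[left]{$p_1=1110$};
\fill (1,3) circle(2pt) node[right]{$p_2=1101$};
\fill (0,4) circle(2pt) node[above]{$t=1111$};
\end{tikzpicture}
\caption{The lattice $\Lambda\subseteq\TT^4$.}
\label{fig:lattice}
\end{figure}

\begin{lemma}\label{lem:inequality}
If $\{\alpha_1,\alpha_2\}\rel_{\Vt\rho}\{\gamma_1,\gamma_2\}$, then
\[
\alpha_1(P_1)+\alpha_2(P_2)+\alpha_1(Q_1\cup Q_2)\le\gamma_1(P)+\gamma_1(Q_1)+\gamma_2(Q_2).
\]
\end{lemma}
\begin{proof}
Let $\xi$ be an interpolant. By modularity, the left side is at most
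\begin{align*}
\xi(P_1)+\xi(P_2)+\xi(Q_1\cup Q_2)&=\xi(P)+\xi(P_1\cup P_2)+\xi(Q_1\cup Q_2)\\
&\le\xi(P)+\xi(Q)+\xi(Q_1\cup Q_2)\\
&=\xi(P)+\xi(Q_1)+\xi(Q_2),
\end{align*}
and this is at most the right side.
\end{proof}

Write $\langle w,x,y,z\rangle=\frac14(\delta_w+\delta_x+\delta_y+\delta_z)$. Define four maps $\TT\to\VV\TT^4$ by the following table.
\[
\begin{array}{c|c|c}
&\text{value at }\bot\text{ and at }\false&\text{value at }\true\\\hline
f_1&\langle p_1,o,o,o\rangle&\langle t,q_1,q_2,o\rangle\\
f_2&\langle p_2,o,o,o\rangle&\langle t,q_1,q_2,o\rangle\\
g_1&\langle p_1,p_2,o,o\rangle&\langle t,t,q_2,o\rangle\\
g_2&\langle p_1,p_2,o,o\rangle&\langle t,t,q_1,o\rangle
\end{array}
\]

\begin{lemma}\label{lem:four}
These maps are definable in $\PPCF$, and $\{f_1,f_2\}\rel_{\bool\to\Vt\rho}\{g_1,g_2\}$.
\end{lemma}
\begin{proof}
In each row, the $j$th point on the left is below the $j$th point on the right. A term with argument $b$ chooses $j$ with two coins and returns a quadruple. Each coordinate of the quadruple is $\true$, $\bot$ or $\cond\,b\,\true\,\bot$, according as it is $1$ on both sides, on neither side, or on the right only.

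Put $\xi_\bot=\xi_\false=\langle p_1,p_2,o,o\rangle$ and $\xi_\true=\langle t,q_1,q_2,o\rangle$. Then $f_i(x)\le\xi_x\le g_j(x)$ for all $i,j$ and $x$. If $A\le x\le B$ in $\TT$, it follows that $\{f_1,f_2\}(A)\le\xi_x\le\{g_1,g_2\}(B)$.
\end{proof}

The map $x\mapsto\xi_x$ is not monotone. The following functional makes use of this. It takes the part of $f(\true)$ below $m$ and the part of $f(\bot)$ above $m$, and joins them at $m$.

\begin{lemma}\label{lem:H}
There is a Scott-continuous map $H:[\TT\to\VV\TT^4]\to\VV\TT^4$ with
\[
H(f)(U)=
\begin{cases}
f(\true)(U),&U\in\{Q_1,Q_2,Q\},\\
f(\bot)(U),&U\in\{P_1,P_2,P\}.
\end{cases}
\]
\end{lemma}
\begin{proof}
Since $\Lambda$ is closed under joins in $\TT^4$, each $c\in\TT^4$ has a greatest element $\theta(c)$ of $\Lambda$ below it. The map $\theta$ is monotone, and $\theta^{-1}(\up x)=\up x$ for $x\in\Lambda$. Given $f$, let $\mu,\nu\in\VV\Lambda$ be the images of $f(\bot),f(\true)$ under $\theta$. Then $\mu\le\nu$.

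Let $H(f)$ be concentrated on $\Lambda$. Give it the masses of $\nu$ at $o,q_1,q_2$, the masses of $\mu$ at $p_1,p_2,t$, and the mass
\[
\nu(\up m)-\mu(\{p_1,p_2,t\})
\]
at $m$. This last number is nonnegative because $\mu\le\nu$. The total mass is that of $\nu$.

An upper set $U$ of $\Lambda$ either contains $m$ or is contained in $\{p_1,p_2,t\}$. In the first case $H(f)(U)=\nu(U)$, and in the second $H(f)(U)=\mu(U)$. This proves both Scott-continuity and the stated formula.
\end{proof}

\subsection{The failure theorem}

Let $\sigma=(\bool\to\Vt\rho)\to\Vt\rho$. Membership in each of the six sets $P_i,P,Q_i,Q$ is a conjunction of tests on coordinates, so it can be tested sequentially. Hence, for such a set $U$ and $f\in\{f_1,f_2,g_1,g_2\}$, the map $h\mapsto h(f)(U)\,\delta_\true$ is definable in $\PPCF$. Choosing among four such experiments with two coins gives closed $\PPCF$ terms $M,N:\sigma\to\Vt\bool$ with
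\begin{align*}
\sem M(h)&=\tfrac14\bigl[h(f_1)(P_1)+h(f_2)(P_2)+h(f_1)(Q_1)+h(f_1)(Q_2)\bigr]\,\delta_\true,\\
\sem N(h)&=\tfrac14\bigl[h(g_1)(P)+h(g_1)(Q_1)+h(g_2)(Q_2)+h(f_1)(Q)\bigr]\,\delta_\true .
\end{align*}

\begin{theorem}\label{thm:negative}
We have $\sem M\nleq\sem N$, and $M\lesssim N$ in every first-order extension of $\PPCF$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:H} and the table give
\[
\sem M(H)=\tfrac14\bigl[\tfrac14+\tfrac14+\tfrac12+\tfrac12\bigr]\delta_\true=\tfrac38\,\delta_\true,\qquad
\sem N(H)=\tfrac14\bigl[0+\tfrac12+\tfrac12+\tfrac14\bigr]\delta_\true=\tfrac5{16}\,\delta_\true .
\]
Thus $\sem M\nleq\sem N$.

We claim that $\{\sem M\}\rel\{\sem N\}$. Let $A\rel_\sigma B$, $h\in A$ and $h'\in B$. Lemma~\ref{lem:four} gives
\[
\{h(f_1),h(f_2)\}\rel\{h'(g_1),h'(g_2)\}.
\]
Since $f_1$ is definable, $\{f_1\}\rel\{f_1\}$, and so $h(f_1)(Q)\le h'(f_1)(Q)$. Add this inequality to the one supplied by Lemma~\ref{lem:inequality}. By modularity of $h(f_1)$, the result is $\sem M(h)\le\sem N(h')$. All these valuations are multiples of $\delta_\true$, so the supremum of $\sem M(A)$ exists and interpolates between $\sem M(A)$ and $\sem N(B)$. This proves the claim.

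Let $K$ be a closed term of the extension, of type $(\sigma\to\Vt\bool)\to\Vt\bool$. By Proposition~\ref{prop:fundamental} and the claim, $\{\sem{KM}\}\rel\{\sem{KN}\}$. At a data type this means $\sem{KM}\le\sem{KN}$.
\end{proof}

With testers, the failure extends to equations. For rational $b\in(0,1)$, the tester $\bigcirc_b:\Vt\bool\to\bool$ sends $\xi$ to $\true$ if $\xi(\{\true\})>b$, and to $\bot$ otherwise.

\begin{corollary}
Every first-order extension containing the testers has two observationally equivalent terms with different denotations.
\end{corollary}
\begin{proof}
Take $b=11/32$ and $C=\lambda z.\lambda h.\,\cond\,(\bigcirc_b(Mh))\,(\bigcirc_b(zh))\,\bot$. From $M\lesssim N$ we get $CM\lesssim CN$. Also $\sem{CN}\le\sem{CM}$, so $CN\lesssim CM$. But $\sem{CM}(H)=\true$ and $\sem{CN}(H)=\bot$.
\end{proof}

\section{Powerdomains of finite posets are retracts of powerdomains of Boolean domains}

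Let $G$ be a nonempty finite poset and $h=|G|$. Consider the free group on letters $e_{zz'}$, one for each pair $z<z'$ in $G$. Free groups are residually finite \cite{LyndonSchupp1977}. Hence there is a finite quotient $\Gamma$ in which no nonempty reduced word of length at most $6h$ is trivial.

Form the directed graph with vertex set $A=G\times\Gamma$ and edges
\[
(z,\gamma)\longrightarrow(z',\gamma e_{zz'})\qquad(z<z',\ \gamma\in\Gamma).
\]
The first coordinate increases strictly along edges. So directed paths have fewer than $h$ edges, reachability is a partial order on $A$, and the projection $A\to G$ is monotone.

Each vertex meets at most one edge with a given letter. A cycle in the underlying undirected graph therefore spells a nonempty reduced word that is trivial in $\Gamma$. Consequently,
\begin{equation}\label{eq:girth}
\text{every connected subgraph with at most $6h$ edges is a tree.}
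\end{equation}

\begin{lemma}\label{lem:coherent}
Every nonempty subset of $A$ whose elements are pairwise bounded above has a least upper bound.
\end{lemma}
\begin{proof}
Call a path a \emph{peak path} if it traverses some edges forwards and then the remaining edges backwards. Either part may be empty. Its \emph{peak} is the vertex between the two parts, and is above both endpoints.

Suppose a tree contains directed paths from $u$ to $x$ and from $v$ to $x$. Following each of them to the first vertex they share, we see that the path from $u$ to $v$ in the tree is a peak path with peak below $x$.

Let $u,v\le x,y$, and choose four directed paths witnessing these relations. Their union is a tree by \eqref{eq:girth}. The peak of its path from $u$ to $v$ is above $u,v$ and below $x,y$. So the upper bounds of $u,v$ form a finite filtered set, and $u\vee v$ exists.

Next let $u,v,w$ be pairwise bounded. The six witnessing paths again form a tree. Its three paths between $u,v,w$ are peak paths, and they have a common vertex $c$. If the paths from $u,v,w$ to $c$ use only forward edges, then $c$ is an upper bound of $u,v,w$. Otherwise, say that the path from $u$ to $c$ has a backward edge. Then all edges after $c$ on the paths from $u$ to $v$ and from $u$ to $w$ are backward, so $v,w\le c$. The path from $u$ to $c$ is itself a peak path, and its peak is above $u$ and $c$. In both cases $u,v,w$ have a common upper bound.

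Thus replacing two members of a pairwise bounded set by their join leaves it pairwise bounded. The lemma follows by induction on the size of the set.
\end{proof}

Let $G_\bot$ be $G$ with a new least element.

\begin{theorem}\label{thm:retract}
For every nonempty finite poset $G$ there are $k\ge1$ and monotone maps
\[
s:G\to\VV\TT^k,\qquad \pi:\TT^k\to G_\bot
\]
such that each $s(z)$ is a probability distribution concentrated on $\pi^{-1}(z)$. In particular, $\VV G$ is a retract of $\VV\TT^k$ by linear Scott-continuous maps.
\end{theorem}
\begin{proof}
We first embed $A$ in a power of $\TT$, as Plotkin does for coherent domains \cite{Plotkin1978}. Put $k=|A|$ and define $\iota:A\to\TT^A$ by
\[
\iota(v)(u)=
\begin{cases}
\true,&u\le v,\\
\false,&u\text{ and }v\text{ have no common upper bound},\\
\bot,&\text{otherwise}.
\end{cases}
\]
This map is monotone. For $c\in\TT^A$ put $I(c)=\{u:\iota(u)\le c\}$. Then $I(\iota(v))=\dn v$. If $u,v$ have no common upper bound, then $\iota(u)(u)=\true$ and $\iota(v)(u)=\false$. So each $I(c)$ is pairwise bounded.

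Let $\pi(c)$ be the first coordinate of $\sup I(c)$, which exists by Lemma~\ref{lem:coherent}, and put $\pi(c)=\bot$ if $I(c)$ is empty. Then $\pi$ is monotone and $\pi(\iota(z,\gamma))=z$. Define
\[
s(z)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\delta_{\iota(z,\gamma)} .
\]
For $z<z'$, the map $\gamma\mapsto\gamma e_{zz'}$ is a bijection of $\Gamma$, and $\iota(z,\gamma)\le\iota(z',\gamma e_{zz'})$. Hence $s(z)\le s(z')$.

Finally, put $p(c)=\delta_{\pi(c)}$ if $\pi(c)\ne\bot$, and $p(c)=0$ otherwise. Then $p:\TT^k\to\VV G$ is monotone and $p^\dagger\circ s^\dagger=\id_{\VV G}$.
\end{proof}

\section{A fully abstract extension}

We use the \emph{b-topology} of a dcpo, which is generated by the Scott-open and the Scott-closed sets. Write $\overline S$ for closure in this topology. Thus $x\in\overline S$ if and only if every Scott-open neighborhood of $x$ meets $S\cap\dn x$. Scott-continuous maps are b-continuous. Moreover,
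\begin{equation}\label{eq:sandwich}
\text{if $(d_i)$ is directed with supremum $x$, and $d_i\le s_i\le x$ with $s_i\in S$, then $x\in\overline S$.}
\end{equation}

\subsection{Random tabulation}

For $n,m\ge1$ put $X_{n,m}=[\TT^n\to\VV\TT^m]$. We use the same symbol for the type $\bool^n\to\Vt\bool^m$. Fix $n,m$ and write $X=X_{n,m}$.

An element $x\in X$ is a table of masses $x(a)(\{b\})$. In this way $X$ is a rational polytope in $E=\mathbb R^{\TT^n\times\TT^m}$, which we give the maximum norm. The table $x_0(a)(\{b\})=|\dn a|/(2\cdot3^{n+m})$ satisfies all the defining inequalities strictly, so it is an interior point.

Order $E$ by comparing the numbers $x(a)(U)$, for all $a$ and all upper sets $U$. This extends the order of $X$. Let $v_1,\dots,v_d$ list the integer vectors $\delta_{(a,b)}$ and $\delta_{(a,b')}-\delta_{(a,b)}$ with $b<b'$. Each $v_j$ is $\ge0$. By (F3), if $x\le y$ in $X$, then $y-x$ is a nonnegative combination of the $v_j$.

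\begin{lemma}\label{lem:euclid}
\begin{enumerate}
\item Scott-open subsets of $X$ are open in the Euclidean topology of $X$.
\item For finite posets $G,P$, the maps with rational masses are b-dense in $[G\to\VV P]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $x$ lies in a Scott-open set $O$, then so does $(1-\varepsilon)x$ for some $\varepsilon>0$. Every $y\in X$ sufficiently near $x$ satisfies $y(a)(U)\ge(1-\varepsilon)x(a)(U)$ for all $a,U$. Hence $y\in O$.

(ii) Fix $\kappa\in[G\to\VV P]$ and $0<\varepsilon<\frac12$. The monotone maps that have mass zero wherever $\kappa$ does form a rational polytope containing $(1-\varepsilon)\kappa$. Its rational points $\kappa'$ sufficiently near $(1-\varepsilon)\kappa$ satisfy $(1-2\varepsilon)\kappa\le\kappa'\le\kappa$. Apply \eqref{eq:sandwich}.
\end{proof}

We now round a table to a grid at random. Monotone randomized rounding and contraction towards an interior point were used for this purpose in \cite{ChenKouLyu2026}; we give an explicit version with a proof.

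Let $t_1,\dots,t_d$ be independent and uniform on $[0,1)$. For $N\ge1$ and $x\in X$ put
\[
x_N=\Bigl(1-\frac1N\Bigr)x+\frac1Nx_0,\qquad
Z_N(x)=\frac1{N^2}\Bigl\lfloor N^2x_N+\sum_jt_jv_j\Bigr\rfloor,
\]
where the floor is taken in each coordinate. Then
\[
\|Z_N(x)-x_N\|\le\frac{d+1}{N^2},\qquad \|x_N-x\|\le\frac1N .
\]
Choose a rational $\varepsilon_0>0$ such that $X$ contains the closed ball of radius $\varepsilon_0$ about $x_0$. By convexity, $X$ contains the closed ball of radius $\varepsilon_0/N$ about $x_N$. Call $N$ \emph{admissible} if $N\ge(d+1)/\varepsilon_0$. For such $N$, the point $Z_N(x)$ always lies in the finite poset $G_N$ of those points of $X$ whose coordinates are multiples of $N^{-2}$. Let $r_N(x)\in\VV G_N$ be its distribution.

\begin{lemma}\label{lem:round}
For admissible $N$, the map $r_N:X\to\VV G_N$ is Scott-continuous.
\end{lemma}
\begin{proof}
For $u\in E$ put $W(u)=\lfloor u+\sum_it_iv_i\rfloor$. Fix $j$ and $\lambda\in[0,1]$, and write $t_j+\lambda=t_j'+\epsilon$ with $t_j'\in[0,1)$ and $\epsilon\in\{0,1\}$. Then $t_j'$ is again uniform. Since $v_j$ has integer coordinates,
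\[
W(u+\lambda v_j)=W'(u)+\epsilon v_j\ge W'(u),
\]
where $W'(u)$ is defined with $t_j'$ in place of $t_j$ and has the same distribution as $W(u)$. So the probability that $W(u)$ lies in a given upper subset of $E$ does not decrease when $\lambda v_j$ is added to $u$. Repeating this step shows that $r_N$ is monotone.

The unit vectors occur among the $v_j$, so each coordinate of $\sum_it_iv_i$ has its own independent uniform summand. Hence $r_N$ is Lipschitz continuous. Directed sets in $X$ and in $\VV G_N$ converge to their suprema in the Euclidean topology, so $r_N$ is Scott-continuous.
\end{proof}

\begin{lemma}\label{lem:approx}
There is a directed family $\mathcal G\subseteq[X\to X]$ with supremum $\id_X$ that has the following property. For each $g\in\mathcal G$ there is an admissible $N$ such that
\begin{equation}\label{eq:squeeze}
g(g(x))\le g(z)\le x\qquad\text{whenever }r_N(x)(\{z\})>0 .
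\end{equation}
\end{lemma}
\begin{proof}
By (F4), $\id_X$ is the supremum of a directed family of finitely separated maps $f$. Let $\mathcal G$ consist of the maps $g=f\circ f$.

Let $S$ be a finite separating set for $f$. For $a\in S$, the Euclidean compact set $\up a$ lies in $\Up f(a)$, which is Euclidean open by Lemma~\ref{lem:euclid}(i). Choose $\delta>0$ such that, for each $a\in S$, every point of $X$ within $\delta$ of $\up a$ lies in $\Up f(a)$.

Suppose $x,z\in X$ and $\|x-z\|\le\delta$. Choose $a\in S$ with $f(z)\le a\le z$. Then $g(z)\le f(a)\le x$. By symmetry $g(x)\le z$, and so $g(g(x))\le g(z)$. It remains to take an admissible $N$ with $1/N+(d+1)/N^2\le\delta$.
\end{proof}

We can now introduce the two constants. Put $\upsilon=\nat\to\bool$. The type $\bool^n$ is a definable retract of $\upsilon$: let $i_n$ extend a tuple by $\bot$, and let $p_n$ read the first $n$ values.

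\begin{definition}\label{def:constants}
The constant $\maj:\Vt\nat\to\nat$ sends $\xi$ to the number $n$ with $\xi(\{n\})>\frac12$ if there is one, and to $\bot$ otherwise.

A \emph{tabulation} is a map
\[
\kappa^\dagger\circ r_N:X_{n,m}\longrightarrow\VV\TT^l,
\]
where $n,m,l\ge1$, $N$ is admissible, and $\kappa:G_N\to\VV\TT^l$ is monotone with rational masses. List all tabulations as $c_0,c_1,\dots$. The constant
\[
\tabu:\nat\to(\upsilon\to\Vt\upsilon)\to\Vt\upsilon
\]
is strict in its first argument. For $c_j:X_{n,m}\to\VV\TT^l$, it is given by
\[
\tabu(j)(F)=\VV i_l\bigl(c_j(\VV p_m\circ F\circ i_n)\bigr).
\]
\end{definition}

Thus $\tabu(j)$ draws a random finite table close to the table of $F$, and then makes a random choice determined by that table.

Both constants are computable. For $\maj$, the condition $\xi(\{n\})>\frac12$ is semidecidable from lower approximations of $\xi$. For $\tabu$, the tuples $(n,m,l,N,\kappa)$ are finite objects subject to decidable conditions, so the list can be taken effective. The masses of $r_N(x)$ are volumes of polytopes given by rational affine inequalities in $x$ and $t_1,\dots,t_d$. Hence $c_j$ is a computable function of the table $x$, uniformly in $j$.

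For the rest of the paper the language is $\PPCF+\maj+\tabu$. Every tabulation is definable in it, because $p_n\circ i_n=\id$.

Let $\DD_\tau$ be the b-closure of the set of definable elements of $\sem\tau$. Application is b-continuous in each argument, so $\DD$ is closed under application. It follows that a term whose free variables take values in $\DD$ denotes an element of $\DD$. We use this without comment.

\begin{proposition}\label{prop:base}
Every Scott-continuous map $X_{n,m}\to\VV\TT^l$ belongs to $\DD$. So do all elements of $X_{k,l}$, all elements of $\VV\TT^l$, and all monotone maps $\TT^k\to X_{n,m}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:euclid}(ii), $\kappa^\dagger\circ r_N\in\DD$ for every monotone $\kappa:G_N\to\VV\TT^l$. Let $F:X_{n,m}\to\VV\TT^l$ be Scott-continuous. Given $g\in\mathcal G$, take $N$ from Lemma~\ref{lem:approx}, and let $\kappa$ be the restriction of $F\circ g$ to $G_N$. Since $r_N(x)$ has total mass one, \eqref{eq:squeeze} gives
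\[
F\circ g\circ g\le\kappa^\dagger\circ r_N\le F .
\]
The maps on the left are directed with supremum $F$. By \eqref{eq:sandwich}, $F\in\DD$.

For $x\in X_{k,l}$, the map $F(y)=x^\dagger(y(\bot))$ from $X_{1,k}$ to $\VV\TT^l$ is therefore in $\DD$. Since $x(a)=F(\lambda b.\,\delta_a)$, we get $x\in\DD$. The remaining assertions follow by evaluating constant maps and by currying.
\end{proof}

\subsection{Random codes at all types}

\begin{lemma}\label{lem:beta}
For each type $\tau$ there is a definable $\beta_\tau:\VV\sem\tau\to\sem\tau$ with $\beta_\tau\circ\eta=\id$.
\end{lemma}
\begin{proof}
Take $\beta_\nat=\maj$, and transfer it to $\bool$, which is a definable retract of $\nat$. Take $\beta_{\Vt\tau}=\id^\dagger$. For the other types put
\[
\beta_{\sigma\times\tau}(\xi)=\bigl(\beta_\sigma(\VV\pi_1(\xi)),\beta_\tau(\VV\pi_2(\xi))\bigr),\qquad
\beta_{\sigma\to\tau}(\xi)(x)=\beta_\tau\bigl(\VV(\lambda f.f(x))(\xi)\bigr).\qedhere
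\]
\end{proof}

\begin{definition}
A \emph{code} for $\tau$ is a pair of maps $e:\sem\tau\to\VV\TT^k$ and $\kappa:\TT^k\to\sem\tau$, both in $\DD$. Its \emph{kernel} is $\VV\kappa\circ e:\sem\tau\to\VV\sem\tau$. The type $\tau$ is \emph{coded} if $\eta:\sem\tau\to\VV\sem\tau$ lies in the b-closure of the set of kernels of its codes.
\end{definition}

The retraction theorem enters in the following lemma.

\begin{lemma}\label{lem:Xcoded}
The types $X_{n,m}$ are coded.
\end{lemma}
\begin{proof}
Given $g\in\mathcal G$, take $N$ from Lemma~\ref{lem:approx}, and apply Theorem~\ref{thm:retract} to $G_N$ to obtain $k,s,\pi$. Put $e=s^\dagger\circ r_N$. Put $\kappa(c)=g(\pi(c))$, with $\kappa(c)$ the least element of $X_{n,m}$ if $\pi(c)=\bot$. By Proposition~\ref{prop:base}, $(e,\kappa)$ is a code. Its kernel sends $x$ to
\[
\sum_{z\in G_N}r_N(x)(\{z\})\,\delta_{g(z)},
\]
which lies between $\delta_{g(g(x))}$ and $\delta_x$ by \eqref{eq:squeeze}. Apply \eqref{eq:sandwich}.
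\end{proof}

\begin{lemma}\label{lem:transfer}
Suppose that $\id_{\sem\tau}$ lies in the b-closure of a set of composites $p\circ q$, where $q:\sem\tau\to\sem\sigma$ and $p:\sem\sigma\to\sem\tau$ are in $\DD$, and $\sigma$ is a coded type that may vary. Then $\tau$ is coded.
\end{lemma}
\begin{proof}
The map $\eta$ lies in the b-closure of the maps $\eta\circ p\circ q=\VV p\circ\eta\circ q$. Each of these lies in the b-closure of the maps $\VV p\circ\VV\kappa\circ e\circ q$, where $(e,\kappa)$ ranges over the codes for $\sigma$. The latter are the kernels of the codes $(e\circ q,\,p\circ\kappa)$ for $\tau$.
\end{proof}

\begin{proposition}\label{prop:coded}
Every type is coded.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:transfer}, definable retracts of coded types are coded. The type $\Vt\bool^k$ is a definable retract of $X_{1,k}$. So is $\Vt\bool^k\times\Vt\bool^l$ for $l\le k$: pad the second component, send $(\mu,\nu)$ to $\lambda b.\,\cond\,b\,\mu\,\nu$, and recover it by evaluating at $\true$ and $\false$. The case $l>k$ is symmetric. By Lemma~\ref{lem:beta}, $\bool^k$ is a definable retract of $\Vt\bool^k$. Hence all these types are coded.

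We proceed by induction on types, applying Lemma~\ref{lem:transfer} in each case.

\emph{Ground types.} The type $\bool$ has been treated. The identity of $\mathbb N_\bot$ is the increasing supremum of its restrictions to $\{0,\dots,k-1\}$, and the $k$th restriction factors definably through $\bool^k$.

\emph{Products.} If $\tau$ is coded, then $\id=\beta_\tau\circ\eta$ lies in the b-closure of the maps $\beta_\tau\circ\VV\kappa\circ e$, and each of these factors through some $\Vt\bool^k$. If $\sigma$ is also coded, we approximate one coordinate at a time. The identity of $\sem{\sigma\times\tau}$ then lies in the b-closure of maps that factor through types $\Vt\bool^k\times\Vt\bool^l$, with both factors in $\DD$.

\emph{Powerdomains.} If $\tau$ is coded, then $\id_{\VV\sem\tau}=\eta^\dagger$ lies in the b-closure of the maps $(\VV\kappa\circ e)^\dagger=\VV\kappa\circ e^\dagger$. These factor through types $\Vt\bool^k$.

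\emph{Function spaces.} Let $\sigma,\tau$ be coded. For $u:\sem\sigma\to\VV\sem\sigma$ and $u':\sem\tau\to\VV\sem\tau$, define a self-map of $\sem{\sigma\to\tau}$ by
\[
\Theta(u,u')(f)=\beta_\tau\circ(u'\circ f)^\dagger\circ u .
\]
The map $\Theta$ is Scott-continuous in each argument, and $\Theta(\eta,\eta)=\id$. So the identity lies in the b-closure of the maps $\Theta(u,u')$, where $u=\VV\kappa\circ e$ and $u'=\VV\kappa'\circ e'$ are kernels of codes. Suppose these codes use $\TT^k$ and $\TT^l$. The monad laws give
\[
\Theta(u,u')(f)=\beta_\tau\circ\VV\kappa'\circ(e'\circ f\circ\kappa)^\dagger\circ e .
\]
Thus $\Theta(u,u')=p\circ q$, where
\[
q(f)=e'\circ f\circ\kappa\in X_{k,l},\qquad p(x)=\beta_\tau\circ\VV\kappa'\circ x^\dagger\circ e .
\]
Both $p$ and $q$ are in $\DD$, and $X_{k,l}$ is coded.
\end{proof}

\subsection{The full abstraction theorem}

\begin{theorem}\label{thm:positive}
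In $\PPCF+\maj+\tabu$, the definable elements are b-dense at every type. The Jones--Plotkin model is fully abstract for this language.
\end{theorem}
\begin{proof}
Let $x\in\sem\tau$. By Proposition~\ref{prop:coded}, $x=\beta_\tau(\eta(x))$ lies in the b-closure of the elements $\beta_\tau(\VV\kappa(e(x)))$, where $(e,\kappa)$ ranges over the codes for $\tau$. Each $e(x)$ lies in some $\VV\TT^k$, and hence in $\DD$ by Proposition~\ref{prop:base}. Therefore $x\in\DD_\tau$.

Now let $M,N:\tau$ be closed terms with $\sem M\nleq\sem N$. Define a Scott-continuous $\chi:\sem\tau\to\VV\TT$ to be $0$ on $\dn\sem N$ and $\delta_\true$ elsewhere. The set of maps $\phi$ with $\phi(\sem M)(\{\true\})>0$ is a Scott-open neighborhood of $\chi$. By b-density it contains a definable $\sem K\le\chi$. Then
\[
\sem{KM}(\{\true\})>0=\sem{KN}(\{\true\}),
\]
so $M\lesssim N$ fails.
\end{proof}

Theorems~\ref{thm:negative} and~\ref{thm:positive} together prove the theorem stated in the introduction.

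\begin{corollary}
At every type, the elements definable in $\PPCF+\maj+\tabu$ form a basis.
\end{corollary}
\begin{proof}
Every $\sem\tau$ is a domain, since pointed FS-domains are closed under products and function spaces \cite{AbramskyJung1994} and under $\VV$ \cite{XiShenZhao2026}. Given $a\ll x$, choose $y$ with $a\ll y\ll x$. By b-density, $\Up a\cap\dn y$ contains a definable element $b$, and $a\ll b\ll x$.
\end{proof}

\begin{remark}
The constant $\tabu$ is specified here as a computable function, and observations are read from the model as in Definition~\ref{def:obs}. We have not given reduction rules for it. It also takes an index as an argument, and we do not know whether a simpler second-order constant would suffice. Theorem~\ref{thm:negative} shows that its order cannot be lowered.
\end{remark}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}
\small

\bibitem{AbramskyJung1994}
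S.~Abramsky and A.~Jung, Domain theory, in: \emph{Handbook of Logic in Computer Science}, vol.~3, Clarendon Press, Oxford, 1994, pp.~1--168.

\bibitem{ChenKouLyu2026}
Y.~Chen, H.~Kou, and Z.~Lyu, \emph{Finite-valuation approximable structures: a solution to the Jung--Tix problem of probabilistic powerdomains}, arXiv:2608.03073 (2026).

\bibitem{DanosHarmer2002}
V.~Danos and R.~Harmer, Probabilistic game semantics, \emph{ACM Trans. Comput. Log.} \textbf{3} (2002), 359--382.

\bibitem{EhrhardPaganiTasson2018}
T.~Ehrhard, M.~Pagani, and C.~Tasson, Full abstraction for probabilistic PCF, \emph{J. ACM} \textbf{65} (2018), no.~4, article~23.

\bibitem{CLD}
G.~Gierz, K.~H.~Hofmann, K.~Keimel, J.~D.~Lawson, M.~Mislove, and D.~S.~Scott, \emph{Continuous Lattices and Domains}, Cambridge University Press, Cambridge, 2003.

\bibitem{Goubault2015}
J.~Goubault-Larrecq, Full abstraction for non-deterministic and probabilistic extensions of PCF~I: the angelic cases, \emph{J. Log. Algebr. Methods Program.} \textbf{84} (2015), 155--184.

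\bibitem{Goubault2019}
J.~Goubault-Larrecq, A probabilistic and non-deterministic call-by-push-value language, in: \emph{Proc. LICS 2019}, IEEE, 2019.

\bibitem{Jones1990}
C.~Jones, \emph{Probabilistic Non-determinism}, PhD thesis, University of Edinburgh, 1990.

\bibitem{JonesPlotkin1989}
C.~Jones and G.~D.~Plotkin, A probabilistic powerdomain of evaluations, in: \emph{Proc. LICS 1989}, IEEE, 1989, pp.~186--195.

\bibitem{JungTiuryn1993}
A.~Jung and J.~Tiuryn, A new characterization of lambda definability, in: \emph{Typed Lambda Calculi and Applications}, LNCS~664, Springer, 1993, pp.~245--257.

\bibitem{JungTix1998}
A.~Jung and R.~Tix, The troublesome probabilistic powerdomain, \emph{Electron. Notes Theor. Comput. Sci.} \textbf{13} (1998), 70--91.

\bibitem{Katsumata2005}
S.~Katsumata, A semantic formulation of $\top\top$-lifting and logical predicates for computational metalanguage, in: \emph{Computer Science Logic}, LNCS~3634, Springer, 2005, pp.~87--102.

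\bibitem{LindleyStark2005}
S.~Lindley and I.~Stark, Reducibility and $\top\top$-lifting for computation types, in: \emph{Typed Lambda Calculi and Applications}, LNCS~3461, Springer, 2005, pp.~262--277.

\bibitem{LuanLi2026}
W.~Luan and Q.~Li, \emph{Function spaces, web spaces, and Lawson-compactness in Domain Theory}, arXiv:2609.11671 (2026).

\bibitem{LyndonSchupp1977}
R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer, Berlin, 1977.

\bibitem{Milner1977}
R.~Milner, Fully abstract models of typed $\lambda$-calculi, \emph{Theoret. Comput. Sci.} \textbf{4} (1977), 1--22.

\bibitem{Plotkin1977}
G.~D.~Plotkin, LCF considered as a programming language, \emph{Theoret. Comput. Sci.} \textbf{5} (1977), 223--255.

\bibitem{Plotkin1978}
G.~D.~Plotkin, $\mathbb T^\omega$ as a universal domain, \emph{J. Comput. System Sci.} \textbf{17} (1978), 209--236.

\bibitem{Sieber1992}
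K.~Sieber, Reasoning about sequential functions via logical relations, in: \emph{Applications of Categories in Computer Science}, London Math. Soc. Lecture Note Ser.~177, Cambridge University Press, 1992, pp.~258--269.

\bibitem{XiShenZhao2026}
X.~Xi, C.~Shen, and D.~Zhao, \emph{Probabilistic powerdomains of pointed FS-domains are FS-domains}, arXiv:2610.25051 (2026).

\end{thebibliography}
\end{document}
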